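\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\def\eps{\varepsilon}
\def\Var{\textup{Var}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}
\title{Nested $\Lambda$-Coalescents: \\ Almost Sure Speed of Coming Down from Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a nested $\Lambda$-coalescent, species merge according to one coalescent with multiple mergers, and the ancestral lines inside each species merge according to another. We prove that whenever such a process comes down from infinity, the number of lineages $N(t)$ has a deterministic speed: $N(t)/v(t)\to1$ almost surely and in every $L^k$ as $t\to0$, where $v$ is read off from a semilinear equation. Nothing is assumed about the regularity of the two merger measures. The relative error in $L^2$ is $O(\sqrt t)$, uniformly over all initial configurations. For the nested Kingman coalescent, where the law $2\gamma/ct^2$ was known to hold in probability, we also prove a central limit theorem, which shows that this order is sharp.
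\end{abstract}

\section{Introduction}

The $\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov} extend Kingman's coalescent by allowing many lineages to merge at once. Their small-time behaviour is described by a theorem of Berestycki, Berestycki and Limic \cite{bbl}: if a $\Lambda$-coalescent comes down from infinity, then its number of blocks is asymptotic to a deterministic function, almost surely and in every $L^k$. This holds however irregular $\Lambda$ may be.

Nested coalescents \cite{bdls} model a gene tree that is confined to a random species tree, and much less is known about them. Blancas, Rogers, Schweinsberg and Siri-J\'egousse \cite{brss} considered the case in which pairs of species merge at rate $c$ and pairs of lineages in a common species merge at rate $1$. Starting from $s$ species with $n$ lineages each, they showed that the total number of lineages satisfies
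\begin{equation}\label{old}
t^2N(t)\to 2\gamma/c\quad\mbox{in probability, when } t\to0,\ st\to\infty,\ nst^2\to\infty .
\end{equation}
The constant $\gamma\approx3.45$ is the mean of the solution to a recursive distributional equation. For the same model, Lambert and Schertzer \cite{ls} proved that the empirical distribution of species sizes converges in law to the solution of a coagulation-transport equation, and recovered the speed from it. They studied that equation for a general transport term, and conjectured that their convergence results extend to nested $\Lambda$-coalescents. Later work has treated well-posedness of the equation \cite{als} and models with a Yule species tree \cite{gui1,gui2}. We know of no speed for nested $\Lambda$-coalescents beyond the Kingman case, and of no almost sure limit or fluctuation result even in that case.

Here we prove the nested counterpart of the theorem of \cite{bbl}, with an arbitrary $\Lambda$-coalescent at each of the two levels and an arbitrary initial configuration. We then compute the speed under regular variation, and find the fluctuations in the Kingman case. The rest of this section defines the model, states the results and explains the method. Section \ref{sec:eq} collects properties of the limiting equation. Section \ref{sec:nested} proves the main theorem, and Section \ref{sec:special} deals with the special cases.

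\subsection{Definition of the model}

Let $\Lambda_\s$ and $\Lambda_\g$ be finite measures on $[0,1]$, and let $m=\Lambda_\s([0,1])+\Lambda_\g([0,1])>0$. A \emph{configuration} is a nonempty finite or infinite list $x=(x_1,x_2,\dots)$, where $x_i\in\{1,2,\dots,\infty\}$ is the number of lineages in species $i$. We call $x$ finite if $\sum x_i<\infty$. From a finite configuration the process is a Markov chain with the following transitions.
\begin{description}
\item[Lineage mergers] In a species with $n$ lineages, any given $l\ge2$ of them become one lineage at rate $\int p^{l-2}(1-p)^{n-l}\Lambda_\g(dp)$.
\item[Species mergers] When there are $n$ species, any given $l\geq2$ of them become one species, which inherits all their lineages, at rate $\int p^{l-2}(1-p)^{n-l}\Lambda_\s(dp)$.
\end{description}
The nested Kingman coalescent is the case $\Lambda_\s=c\delta_0$, $\Lambda_\g=\delta_0$. The class defined in \cite{bdls} also allows a lineage merger and a species merger to occur at the same instant; we do not consider such transitions.

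Write $X_i(t)$ for the numbers of lineages in the species present at time $t$, and set
$$N(t)=\sum_iX_i(t),\qquad U(t,\lambda)=\sum_i\big(1-e^{-\lambda X_i(t)}\big),\quad\lambda>0 .$$
Thus $U$ encodes the whole empirical distribution of species sizes. For general $x$, let $x^n$ be the truncation that keeps at most $n$ lineages from each of the first $n$ species. The rates are consistent under subsampling, so the processes started from the $x^n$ are restrictions of a single process started from $x$. Its functionals $N$ and $U$ are the increasing limits of those of the truncations.

\subsection{Main Results}

Let $\Psi(z)=e^{-z}-1+z$. For $\bullet\in\{\s,\g\}$ define
\begin{equation}\label{psi}
\psi_\bullet(q)=\int\frac{\Psi(pq)}{p^2}\,\Lambda_\bullet(dp),\qquad
\cA f(\lambda)=\lambda\int\frac{f(\lambda+p)-f(\lambda)-pf'(\lambda)}{p^2}\,\Lambda_\g(dp),
\end{equation}
with the integrands extended by continuity to $p=0$. For finite $x$, let $u_x$ be the solution of
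\begin{equation}\label{pde}
\partial_tu=\cA u-\psi_\s(u)
\end{equation}
with initial value $f_x(\lambda)=\sum_i(1-e^{-\lambda x_i})$; see Lemma \ref{flow}. For general $x$, let $u_x$ be the increasing limit of $u_{x^n}$. The speed is
$$v_x(t)=\lim_{\lambda\downarrow0}\frac{u_x(t,\lambda)}{\lambda}.$$

\begin{Theo}\label{main}
Let $\Lambda_\s$, $\Lambda_\g$ and $x$ be arbitrary. The process comes down from infinity, meaning that $N(t)<\infty$ a.s.\ for all $t>0$, if and only if $v_x(t)<\infty$ for all $t>0$. In that case
$$\frac{N(t)}{v_x(t)}\to1\quad\mbox{as }t\to0,\quad\mbox{almost surely and in $L^k$ for all }k<\infty .$$
More precisely, for $0<t\le1/m$, $k\ge2$ and $0<\eps\le1$,
\begin{equation}\label{bounds}
E\bigg[\Big|\frac{N(t)}{v_x(t)}-1\Big|^k\bigg]\le C_k\,mt,\qquad
P\bigg(\sup_{0<r\le t}\Big|\log\frac{N(r)}{v_x(r)}\Big|>\eps\bigg)\le\frac{C\,mt}{\eps^{16}},
\end{equation}
where $C$ is an absolute constant and $C_k$ depends only on $k$. Both bounds also hold with $U(\cdot,\lambda)/u_x(\cdot,\lambda)$ in place of $N/v_x$, the first for each $\lambda>0$ and the second with the supremum extended over all $\lambda>0$.
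\end{Theo}

Because the constants do not depend on $x$, the bounds cover every joint limit of time and sample size with $t\to0$. All configurations with infinitely many species have the same speed $v_\infty$ (Lemma \ref{infinite}).

Under regular variation, $v_\infty$ factorises. Let $F^\bullet_t(q)$ solve $\partial_tF=-\psi_\bullet(F)$ with $F_0=q$, and let $v_\bullet(t)=\lim_{q\to\infty}F_t^\bullet(q)$. This limit is finite exactly when $\int^\infty dq/\psi_\bullet(q)<\infty$, and it is then the speed found in \cite{bbl} for the ordinary $\Lambda_\bullet$-coalescent.

\begin{Theo}\label{rv}
Suppose $\psi_\s$ and $\psi_\g$ are regularly varying at infinity with indices $\alpha\in(1,2]$ and $\beta\in(1,2]$, and that there are infinitely many species at time zero. Then
$$\frac{N(t)}{v_\s(t)v_\g(t)}\to E[W]\quad\mbox{as }t\to0,\quad\mbox{almost surely and in $L^k$ for all }k<\infty .$$
Here $W$ has finite mean, and its law is the only law on $[1,\infty)$ such that
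\begin{equation}\label{RDE}
W=_{\mathrm d}\Big(1-Z+Z\,(W_1+\dots+W_\xi)^{1-\beta}\Big)^{-1/(\beta-1)}.
\end{equation}
The variables on the right are independent, $Z$ is uniform on $[0,1]$, the $W_i$ are copies of $W$, and $E[z^\xi]=((1-z)^\alpha-1+\alpha z)/(\alpha-1)$.
\end{Theo}

For example, if $\Lambda_\s$ and $\Lambda_\g$ are the Beta$(2-\alpha,\alpha)$ and Beta$(2-\beta,\beta)$ distributions with $\alpha,\beta\in(1,2)$, then almost surely
$$N(t)\sim E[W]\,\big(\alpha\Gamma(\alpha)/t\big)^{1/(\alpha-1)}\big(\beta\Gamma(\beta)/t\big)^{1/(\beta-1)} .$$
When $\alpha=\beta=2$ we have $\xi=2$, and $2W$ solves the equation of \cite[Theorem 1]{brss}, so $\gamma=2E[W]$.

\begin{Theo}\label{king}
Consider the nested Kingman coalescent.
\begin{enumerate}
\item[(a)] We have $v_\infty(t)=2\gamma/ct^2$ for all $t>0$. If there are infinitely many species at time zero, then as $t\to0$ we have $t^2N(t)\to2\gamma/c$ almost surely, and
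$$\frac1{\sqrt t}\bigg(\frac{ct^2N(t)}{2\gamma}-1\bigg)$$
converges in law to a centred normal variable whose variance $\sigma^2\in(0,\infty)$ is given by \eqref{sigma}.
\item[(b)] Let $t_j\to0$, and let the $j$th process start from an arbitrary configuration $(x_{j,i})_i$. Then $t_j^2N(t_j)\to2\gamma/c$ in probability if and only if $t_j\sum_i\min\{1,t_jx_{j,i}\}\to\infty$.
\end{enumerate}
\end{Theo}

Part (a) shows that the order $t$ in the first bound of \eqref{bounds} cannot be improved when $k=2$. For $s$ species of equal size $n$, the quantity in part (b) is $\min\{st,nst^2\}$, so the conditions in \eqref{old} are necessary as well as sufficient.

\subsection{Heuristics and method}

Mark each lineage with probability $1-e^{-\lambda}$, so that $U(t,\lambda)$ is the expected number of marked species. A species of size $y$ loses lineages at rate about $\psi_\g(y)$, and $\cA$ maps $1-e^{-\lambda y}$ to $-\lambda e^{-\lambda y}\psi_\g(y)$. This explains the first term of \eqref{pde}. The marked species merge among themselves as a $\Lambda_\s$-coalescent, which explains the second. For Kingman species mergers, \eqref{pde} is a form of the Laplace-transformed equation of \cite{ls}, where $\cA$ is recognised as the generator of a continuous-state branching process. The link between $\Lambda$-coalescents, branching processes and coagulation equations goes back to \cite{blg}.

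We express the error $U/u-1$ as an average, over the paths of a tilted branching process, of the noise met along the path. The convexity of $\psi_\s$ can only damp this noise, and that gives the moment bound. The use of a monotone drift in this way comes from \cite{bbl}, and was developed for non-expansive flows by Bansaye \cite{bansaye}.

Almost sure convergence needs more. The speed may blow up so quickly that interpolating between a summable sequence of times is impossible. We first make the fixed-time estimate uniform in $\lambda$. The key fact is that the tilted paths for different $\lambda$ can be coupled so that they never cross, which allows a two-parameter Doob inequality of the type found by Cairoli \cite{cairoli}. A bisection argument, modelled on those of Chentsov and Billingsley \cite[Section 10]{billingsley}, then gives uniformity in time.

\section{Results on the limiting equation}\label{sec:eq}

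To accommodate scaling limits, in this section we allow $\Lambda_\s$ and $\Lambda_\g$ in \eqref{psi} to be measures on $[0,\infty)$ that integrate $\min\{1,1/p\}$. Write $\phi(q)=\psi_\s(q)/q$, with $\phi(0)=0$. The function $\theta(z)=\Psi(z)/z$ increases from $0$ to $1$, while $\Psi(z)/z^2=\int_0^1(1-r)e^{-rz}dr$ decreases. Hence $\phi$ is nondecreasing, and for $z,a,q\ge0$,
\begin{equation}\label{elem}
\tfrac12z^2e^{-z}\le\Psi(z)\le\tfrac12z^2,\qquad\min\{z,z^2\}\le e\Psi(z),\qquad\phi(aq)\le(1+a)\phi(q).
\end{equation}

\subsection{Existence and comparison}

Let $T_t$ be the semigroup of the continuous-state branching process with generator $\cA$. It maps the function $\lambda\mapsto e^{-\lambda y}$ to $\lambda\mapsto e^{-\lambda F^\g_t(y)}$. All evolution equations are meant in the mild sense, so that \eqref{pde} reads $u(t)=T_tu(0)-\int_0^tT_{t-r}\psi_\s(u(r))\,dr$.

Given $t$, we index the branching process backwards. Under $\bE_\lambda$, the process $(Y_r)_{0\le r\le t}$ starts from $Y_t=\lambda$ and evolves as $r$ decreases. Inside expectations over $Y$, functions of time and $\lambda$ are evaluated at $(r,Y_r)$. Suppose a bounded function $D$ solves $\partial_rD=\cA D-\kappa D+a$ except at finitely many times $r_i$, where $D(r_i)=(1-\kappa_i)D(r_i-)+a_i$, and suppose all coefficients are bounded. The Feynman--Kac formula, applied between consecutive $r_i$, gives
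\begin{equation}\label{FK}
D(t,\lambda)=\bE_\lambda\bigg[H_0D(0,Y_0)+\int_0^tH_r\,a\,dr+\sum_{r_i\le t}H_{r_i}a_i\bigg],\qquad H_r=e^{-\int_r^t\kappa}\prod_{r<r_i\le t}(1-\kappa_i).
\end{equation}

Let $\cB$ be the set of functions $f(\lambda)=\int(1-e^{-\lambda y})\pi(dy)$, where $\pi$ is a nonzero finite measure on $(0,\infty)$ with finite first moment. These functions are increasing and concave, and satisfy $T_tf\le f$. We equip $\cB$ with Thompson's metric $d(f,g)=\sup_{\lambda>0}|\log(f(\lambda)/g(\lambda))|$.

\begin{Lemma}\label{flow}
For bounded measurable $f\ge0$, equation \eqref{pde} has a unique bounded nonnegative solution $V_tf$ with initial value $f$. The maps $V_t$ form an order-preserving semigroup. For $f,g\in\cB$ the following hold.
\begin{enumerate}
\item[(i)] $V_tf\in\cB$, and with $K=f(\infty)$ we have $K^{-1}F^\s_t(K)\,T_tf\le V_tf\le\min\{T_tf,F_t^\s(K)\}$.
\item[(ii)] $d(V_tf,V_tg)\le d(f,g)$.
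\item[(iii)] $V_tf(\lambda)$ is continuous under locally uniform convergence of $(\psi_\s,\psi_\g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Uniqueness follows from Gronwall's Lemma. Take $K>0$ with $f\le K$, and let $L=\psi_\s'(K)$. On $[0,K]$, the function $G(w)=Lw+\psi_\s(K-w)$ is a power series with nonnegative coefficients, with $G(K)=LK$ and $G'\le L$. For $w=K-u$, equation \eqref{pde} becomes
$$w(t)=e^{-Lt}T_t(K-f)+\int_0^te^{-L(t-r)}T_{t-r}G(w(r))\,dr .$$
The Picard iterates started from $w\equiv K$ stay in $[0,K]$, are monotone in $f$, and converge uniformly on bounded time intervals. This gives existence and monotonicity.

If $f\in\cB$, then each iterate is the Laplace transform of a measure of mass $K$ on $[0,\infty)$, and so is the limit. Comparison with the constant initial value $K=f(\infty)$ gives $V_tf\le F^\s_t(K)$. By \eqref{FK},
\begin{equation}\label{FKu}
V_tf(\lambda)=\bE_\lambda\Big[f(Y_0)\exp\Big(-\int_0^t\phi(V_rf(Y_r))\,dr\Big)\Big].
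\end{equation}
The exponential lies between $\exp(-\int_0^t\phi(F^\s_r(K))dr)=F^\s_t(K)/K$ and $1$, which completes the proof of (i). For $a\geq1$, monotonicity and \eqref{FKu} give $V_t(af)\le aV_tf$, and (ii) follows.

In the setting of (iii), $L$, $G$ and $F^\g$ converge. By convergence of Laplace transforms, the kernels $T_t(\lambda,\cdot)$ converge weakly, even along convergent sequences of starting points. So each Picard iterate converges, locally uniformly in $\lambda$. The error of the iteration is controlled by $K$, $L$ and $t$ alone, and (iii) follows.
\end{proof}

By concavity, $v_x(t)=\sup_\lambda u_x(t,\lambda)/\lambda$. Therefore $v_{x^n}\uparrow v_x$, and $v_x$ is nonincreasing by (i). Define $u_\infty(t)=\sup_{f\in\cB}V_tf$ and $v_\infty(t)=\sup_\lambda u_\infty(t,\lambda)/\lambda$.

\begin{Lemma}\label{infinite}
If $x$ has infinitely many species, then $u_x=u_\infty$ and $v_x=v_\infty$. If $v_\s$ and $v_\g$ are finite, then for all $r,t>0$ we have $u_\infty(t)\in\cB$, $u_\infty(t+r)=V_tu_\infty(r)$, and
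\begin{equation}\label{apriori}
v_\s(t)\big(1-e^{-\lambda v_\g(t)}\big)\le u_\infty(t,\lambda)\le\min\Big\{v_\s(t),\ v_\s(t/2)\big(1-e^{-\lambda v_\g(t/2)}\big)\Big\}.
\end{equation}
\end{Lemma}

\begin{proof}
Every $f\in\cB$ is at most $n(1-e^{-\lambda})\le f_{x^n}(\lambda)$ for large $n$. This proves the first claim, and shows that $u_\infty$ is an increasing limit of solutions. For the lower bound in \eqref{apriori}, apply Lemma \ref{flow}(i) to $n(1-e^{-n\lambda})$ and let $n\to\infty$. For the upper bound, use $V_tf\le v_\s(t)$ and $V_tf\le T_{t/2}V_{t/2}f\le v_\s(t/2)\,T_{t/2}1_{(0,\infty)}$. A pointwise increasing limit of elements of $\cB$ that is dominated by an element of $\cB$ lies in $\cB$, by the continuity theorem for Laplace transforms. Finally, the mild equation passes to the limit by monotone convergence.
\end{proof}

We will also use scaling. If $u$ solves \eqref{pde} and $t,a,b>0$, then
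\begin{equation}\label{scale}
\tilde u(r,\lambda)=\frac{u(tr,\lambda/b)}a\quad\mbox{solves \eqref{pde} for}\quad\tilde\psi_\s(q)=\frac{t\psi_\s(aq)}a,\quad\tilde\psi_\g(q)=\frac{t\psi_\g(bq)}b .
\end{equation}
This transformation preserves $\cB$, so it takes $u_\infty$ to $\tilde u_\infty$.

\subsection{A monotone family of paths}

Fix $f\in\cB$ and $t>0$, and write $u(r)=V_rf$. By \eqref{FKu}, the density $f(Y_0)e^{-\int_0^t\phi(u)}/u(t,\lambda)$ defines a new law for $Y$. We write $\bQ_\lambda$ for this law and for expectation under it.

\begin{Lemma}\label{spine}
Suppose $\Lambda_\g(dp)=p^2\nu_\g(dp)$ for a finite measure $\nu_\g$ on $(0,1]$. If $G$ is a bounded functional of the path on $[r,t]$, then
\begin{equation}\label{tilt}
\frac{\bE_\lambda[G]}{u(t,\lambda)}=\bQ_\lambda\bigg[\frac{G\,e^{\int_r^t\phi(u)}}{u(r,Y_r)}\bigg].
\end{equation}
Moreover,
\begin{equation}\label{occ}
\bQ_\lambda\bigg[\frac1{u(r,Y_r)}\bigg]\le\frac1{u(t,\lambda)},\qquad\bQ_\lambda\bigg[\int_0^t\frac{\phi(u)}u\,dr\bigg]\le\frac1{u(t,\lambda)} .
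\end{equation}
For $0<\lambda_0<\dots<\lambda_J$, paths $Y^j$ with laws $\bQ_{\lambda_j}$ can be coupled so that $Y^0_r\le\dots\le Y^J_r$ for all $r$.
\end{Lemma}

\begin{proof}
Under the original law, $Y$ decays exponentially at rate $\int p\,\nu_\g(dp)$ and jumps from $y$ to $y+p$ at rate $y\,\nu_\g(dp)$. In particular it stays positive. By the Markov property and \eqref{FKu}, the density of $\bQ_\lambda$ on paths restricted to $[r,t]$ is $e^{-\int_r^t\phi(u)}u(r,Y_r)/u(t,\lambda)$. This gives \eqref{tilt}. It also gives \eqref{occ}, because $e^{-\int_r^t\phi(u)}\le1$ and $\int_0^t\phi(u)e^{-\int_r^t\phi(u)}dr\le1$.

The density is continuous between the jumps of $Y$, and is multiplied by $u(r,y+p)/u(r,y)$ at a jump. By Girsanov's theorem for point processes, under $\bQ_\lambda$ the decay is unchanged and the jump rate is
$$\frac{y}{u(r,y)}\;u(r,y+p)\;\nu_\g(dp).$$
This is at most $(y+p)\nu_\g(dp)$, so there is no explosion. Since $u(r)\in\cB$, both $y/u(r,y)$ and $u(r,y+p)$ increase with $y$. Construct all the paths by thinning a single Poisson measure. Whenever a path jumps, every path above it then makes the same jump, so the order is preserved.
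\end{proof}

\section{Results on the Nested Coalescent}\label{sec:nested}

Multiplying both measures by a constant changes the time scale of the process and of \eqref{pde} in the same way, so we take $m=1$. Until Section \ref{sec:proof} we also assume that $x$ is finite and that $\Lambda_\bullet(dp)=p^2\nu_\bullet(dp)$ for finite measures $\nu_\s,\nu_\g$ on $(0,1]$. The constants $C$ and $C_k$, which may change from line to line, do not depend on $x$, $\nu_\s$ or $\nu_\g$.

The chain can now be built as follows. Let $\omega=\{(r_i,p_i)\}$ be a Poisson process with intensity $dr\,\nu_\s(dp)$. At time $r_i$, each species is selected independently with probability $p_i$, and the selected species merge. We call this a species event of size $p_i$. Within each species, lineage events of size $p$ occur at rate $\nu_\g(dp)$ and act on the lineages in the same way.

Write $u=u_x$ and $\rho=U/u$. If $x$ has at most $n$ lineages, then Lemma \ref{flow}(i), concavity and the bound $\psi_\bullet(q)\le q^2/2$ give
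\begin{equation}\label{crude}
e^{-nr}f_x\le V_rf_x\le f_x .
\end{equation}
As $U(r)\le f_x$, it follows that $\rho\le e^n$ for $r\le1$.

\subsection{The effect of a single merger}

\begin{Lemma}\label{one}
Fix a finite configuration $x$. Put $f_i=1-e^{-\lambda x_i}$ and $U=\sum f_i$, and let $J\in[0,U]$ be the amount by which an event decreases $U$.
\begin{enumerate}
\item[(i)] For a lineage event of size $p$ in species $i$, we have $E[J^2]\le p^2f_i^2$ and
$|E[J]-\lambda e^{-\lambda x_i}\Psi(px_i)|\le p^2f_i$.
\item[(ii)] For a species event of size $p$, we have $0\le\Psi(pU)-E[J]\le p^2Ue^{-pU}$ and $\Var(J)\le e\Psi(pU)$.
\item[(iii)] The total rate of events for which $\sup_\lambda J/U>\eps$ is at most $C\eps^{-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $y=x_i$. The species loses $K=(B-1)^+$ lineages, where $B$ is Binomial$(y,p)$. We have $E[K^2]\le E[B(B-1)]\le p^2y^2$ and
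$$0\le\Psi(py)-E[K]=e^{-py}-(1-p)^y\le p^2y .$$
Concavity gives $J\le f_iK/y$, which proves the first bound. Since $(e^z-1-z)/z^2$ is increasing,
$$0\le J-\lambda e^{-\lambda y}K=e^{-\lambda y}(e^{\lambda K}-1-\lambda K)\le(K/y)^2f_i .$$
Together with $\lambda ye^{-\lambda y}\le f_i$, these two displays give the second bound, as the two errors have opposite signs.

(ii) If $I$ is the selected set, then $J=\sum_{i\in I}f_i-1+\prod_{i\in I}(1-f_i)$. Therefore $\Psi(pU)-E[J]=e^{-pU}-\prod_i(1-pf_i)$. The first claim follows from $e^{-z}(1-z^2)\le1-z\le e^{-z}$ on $[0,1]$ and $\sum f_i^2\le U$. Adding $i$ to $I$ increases $J$ by $f_i\Pi_i$, where $\Pi_i=1-\prod_{j\in I\setminus\{i\}}(1-f_j)$. As $E[\Pi_i^2]\le E[\Pi_i]\le\min\{1,pU\}$, the Efron--Stein Inequality and \eqref{elem} give $\Var(J)\le pU\min\{1,pU\}\le e\Psi(pU)$.

(iii) Order the species so that $x_1\ge x_2\ge\dots\ge x_s$. Then $f_1\ge\dots\ge f_s$ for every $\lambda$. A lineage event of size $p$ in species $i$ has $\sup_\lambda J/U\le K/(ix_i)$, which exceeds $\eps$ with probability at most $p^2/(i\eps)^2$. For a species event, let $B_l=|I\cap\{1,\dots,l\}|$ and $f_{s+1}=0$. Then
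$$J\le\sum_{i\in I\setminus\{\min I\}}f_i=\sum_l(f_l-f_{l+1})(B_l-1)^+,\qquad U=\sum_l(f_l-f_{l+1})\,l .$$
Hence $\sup_\lambda(J/U)^2\le\max_{l\ge2}B_l(B_l-1)/(l(l-1))$. The last sequence is a reversed martingale with mean $p^2$, so its maximum exceeds $\eps^2$ with probability at most $p^2/\eps^2$. Now sum over $i$ and integrate over $p$.
\end{proof}

Integrating (i) and (ii) over $p$ gives, for each $\lambda$,
\begin{equation}\label{drift}
dU=\big(\cA U-\psi_\s(U)+bU\big)\,dr+dM,\qquad|b(r,\lambda)|\le m,
\end{equation}
where $M(\cdot,\lambda)$ is the compensated sum of the jumps of $U(\cdot,\lambda)$. In (ii) we have $E[J^2]\le3p^2U^2$. Since $J\le U$, it follows that for all $k\ge2$,
\begin{equation}\label{qv}
\mbox{the compensator of }\textstyle\sum|\Delta U|^k\mbox{ grows at rate at most }3m\,U^k .
\end{equation}

\subsection{Moment estimates}

\begin{Prop}\label{moments}
For $t\le1$, $\lambda>0$ and $k\ge2$, we have $E[|\rho(t,\lambda)-1|^k]\le C_kt$.
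\end{Prop}

\begin{proof}
Fix a realisation of the coalescent. The function $U$ is piecewise constant in time and is a finite linear combination of exponentials in $\lambda$, so \eqref{drift} holds in the mild sense. Thus $D=U-u$ satisfies $D(0)=0$ and
$$dD=(\cA D-\kappa D)\,dr+bU\,dr+dM .$$
Here $\kappa$ is the slope of the chord of $\psi_\s$ between $u$ and $U$, or the derivative if these coincide. By convexity, $\kappa\ge\phi(u)$. Formulas \eqref{FK} and \eqref{tilt} give
$$\rho(t,\lambda)-1=\bQ_\lambda\bigg[\int_0^t\Theta_r\,(b\rho\,dr+dB_r)\bigg],\qquad\Theta_r=e^{-\int_r^t(\kappa-\phi(u))},\qquad B_\tau=\int_0^\tau\frac{M(dr,Y_r)}{u(r,Y_r)} .$$
The weight $\Theta$ is not adapted to the coalescent. However, it is nondecreasing with values in $[0,1]$, so pathwise integration by parts yields
$$|\rho(t,\lambda)-1|\le\bQ_\lambda\bigg[\int_0^t\rho\,dr+2\sup_{\tau\le t}|B_\tau|\bigg].$$

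The law $\bQ_\lambda$ is deterministic, and for each fixed path $Y$, the process $B$ is a martingale in the filtration of the coalescent. The Burkholder--Rosenthal Inequality states that $E\sup_{\tau\le t}|B_\tau|^k\le C_kE[\langle B\rangle_t^{k/2}+\sum_{\tau\le t}|\Delta B_\tau|^k]$. By \eqref{qv} and Jensen's Inequality, this is at most $C_k\int_0^tE[\rho(r,Y_r)^k]\,dr$. Therefore $h(t)=\sup_\lambda E[|\rho(t,\lambda)-1|^k]$ satisfies $h(t)\le C_k\int_0^t(1+h(r))\,dr$. Since $h$ is bounded by \eqref{crude}, Gronwall's Lemma finishes the proof.
\end{proof}

By Fatou's Lemma, the same bound holds for the limits $\rho(t,0)=N(t)/v_x(t)$ and $\rho(t,\infty)$.

\subsection{Uniformity in $\lambda$}

The noise in the times and sizes of the species events affects all values of $\lambda$ together, and is too large for a union bound. We treat it separately. Fix $t\le1$. For a path $Y$ and $0\le r\le t$, define
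$$\chi_i=\frac{\Psi(p_iu(r_i,Y_{r_i}))}{u(r_i,Y_{r_i})}\in[0,1),\qquad\cE_r=e^{\int_r^t\phi(u)}\prod_{r<r_i\le t}(1-\chi_i),\qquad\cE^*=\sup_{r\le t}|\cE_r-1| .$$
Apart from $Y$, the variable $\cE_r$ depends only on the points of $\omega$ after time $r$.

\begin{Lemma}\label{doob}
For every path $Y$ we have $E[\cE_r]=1$ and $E[\cE_r^2]\le e$. For all $0<\lambda_0<\dots<\lambda_J$,
$$E\Big[\max_j\big(\bQ_{\lambda_j}[\cE^*]\big)^2\Big]\le16(e^t-1).$$
\end{Lemma}

\begin{proof}
By Lemma \ref{spine} and Jensen's Inequality, it suffices to fix ordered paths $Y^0\le\dots\le Y^J$ and to bound $E[\max_j\cE^*(Y^j)^2]$. Give the points of $\omega$ independent marks $z_i$ with distribution function $\theta(z)=\Psi(z)/z$. The marked process has intensity $\mu=dr\,\nu_\s(dp)\,d\theta(z)$. For $A\subset[0,t]\times(0,1]\times(0,\infty)$ let
$$\hat\cE(A)=\exp\Big(\int_Ap\,d\mu\Big)\prod_{(r_i,p_i,z_i)\in A}(1-p_i).$$
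This variable has mean $1$ and second moment $\exp(\int_Ap^2d\mu)\le e^t$, and disjoint sets contribute independent factors. Let
$$A_{r,j}=\{(r',p,z):r<r'\le t,\ z\le p\,u(r',Y^j_{r'})\}.$$
Then $\cE_r(Y^j)=E[\hat\cE(A_{r,j})\,|\,\omega]$, which proves the first two claims.

Because the paths are ordered, $A_{r,j}\subset A_{r,j+1}$, and the difference is disjoint from $A_{0,j}$. So for each $r$, the sequence $(\hat\cE(A_{r,j}))_j$ is a martingale for the filtration generated by the points in $A_{0,j}$. This filtration does not depend on $r$, so $\sup_r|\hat\cE(A_{r,j})-1|$ is a submartingale in $j$. Also, $\hat\cE(A_{r,J})$ is a martingale as $r$ decreases. Two applications of Doob's Inequality give
$$E\Big[\max_j\sup_r|\hat\cE(A_{r,j})-1|^2\Big]\le16\,E\big[|\hat\cE(A_{0,J})-1|^2\big]\le16(e^t-1).$$
Conditioning on $\omega$ completes the proof.
\end{proof}

The remaining noise decays as $u(t,\lambda)$ grows.

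\begin{Lemma}\label{split}
For each $\lambda>0$ we have $|\rho(t,\lambda)-1|\le C\big(t+\bQ_\lambda[\cE^*]+R(\lambda)\big)$, where $R(\lambda)$ is a random variable such that
$$P(R(\lambda)>\eps)\le C\eps^{-2}\min\{t,1/u(t,\lambda)\},\qquad0<\eps\le1 .$$
\end{Lemma}

\begin{proof}
By Lemma \ref{one}(i), between species events we have $dU=(\cA U+b'U)dr+dM'$. Here $|b'|\le1$, and $M'$ is the compensated sum of the jumps due to lineage events, which satisfies $d\langle M'\rangle\le\min\{U,U^2\}\,dr$. By Lemma \ref{one}(ii), at time $r_i$ we have
$$\Delta U=-\Psi(p_iU)+\zeta_i+\eta_i,\qquad0\le\zeta_i\le p_i^2Ue^{-p_iU},$$
where $U$ stands for $U(r_i-)$. Given $\omega$ and the past, $\eta_i$ has mean zero and variance at most $e\Psi(p_iU)$.

Write $\Psi(p_iU)=\Psi(p_iu)+\kappa_i(U-u)$. By convexity we can take $\Psi(p_iu)/u\le\kappa_i\le p_i$. Then $D=U-u$ satisfies
$$dD=(\cA D+b'D)\,dr+(b'u+\psi_\s(u))\,dr+dM'$$
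between species events, and $D(r_i)=(1-\kappa_i)D(r_i-)-\Psi(p_iu)+\zeta_i+\eta_i$. Apply \eqref{FK} and \eqref{tilt}, and note that $\cE_r\big(\phi(u)\,dr-\sum_i\chi_i\delta_{r_i}(dr)\big)=-d\cE_r$. We obtain
$$\rho(t,\lambda)-1=\bQ_\lambda\bigg[\int_{(0,t]}\Theta_r\,\big(-d\cE_r+b'\cE_r\,dr+dB_r+dS_r\big)\bigg],$$
where now
$$\Theta_r=e^{\int_r^tb'}\prod_{r<r_i\le t}\frac{1-\kappa_i}{1-\chi_i},\qquad
B_\tau=\int_0^\tau\frac{\cE_r\,M'(dr,Y_r)}u+\sum_{r_i\le\tau}\frac{\cE_{r_i}\eta_i}u,\qquad
S_\tau=\sum_{r_i\le\tau}\frac{\cE_{r_i}\zeta_i}u .$$
The product in $\Theta_r$ is monotone in $r$ and lies in $[0,1]$. So the supremum and the total variation of $\Theta$ are bounded by an absolute constant. Integration by parts gives the stated inequality with $R(\lambda)=\bQ_\lambda[\sup_{\tau\le t}|B_\tau|]+\bQ_\lambda[S_t]$.

Fix $Y$. Conditionally on $\omega$, the process $B$ is a martingale. Also, $\cE_r$ is independent of the history of the coalescent up to time $r$. Use Doob's Inequality, the Mecke formula for the sums over $\omega$, and the moments in Lemma \ref{doob}. This gives
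$$E\Big[\sup_{\tau\le t}B_\tau^2\Big]\le C\int_0^t\frac{E[\min\{U,U^2\}+\psi_\s(U)]}{u^2}\,dr,\qquad E[S_t]\le\int_0^t\frac{2E[\phi(U)]}u\,dr,$$
where the second bound uses $p^2Ue^{-pU}\le2\Psi(pU)/U$. We have $\phi(U)\le(1+\rho)\phi(u)$ by \eqref{elem}, and $E[\rho^2]\le C$ by Proposition \ref{moments}. So both expectations are at most
$$C\int_0^t\Big(\min\Big\{1,\frac1u\Big\}+\frac{\phi(u)}u\Big)\,dr .$$
This is at most $Ct$ because $\phi(q)\le q/2$, and its $\bQ_\lambda$-mean is at most $C/u(t,\lambda)$ by \eqref{occ}. The result follows from the inequalities of Jensen and Markov.
\end{proof}

\begin{Prop}\label{unif}
For $t\le1$ and $0<\eps\le1$, we have $P\big(d(U(t),u(t))>\eps\big)\le C\sqrt t\,\eps^{-4}$.
\end{Prop}

\begin{proof}
We drop $t$ from the notation. It suffices to bound $P(d(U,u)>4\eps)$ for $\eps\le1/10$. By Lemma \ref{flow}(i), $u(\infty)\ge F^\s_1(1)\ge2/3$. Define $\lambda_0<\dots<\lambda_J$ by $u(\lambda_j)=\eps(1+\eps)^j$, with $J$ as large as possible. Let $G$ be the event that $|\rho(\lambda)-1|\le\eps$ for all $\lambda\in\{0,\lambda_0,\dots,\lambda_J,\infty\}$. By Proposition \ref{moments}, Lemmas \ref{doob} and \ref{split}, and the inequality $\min\{a,b\}\le\sqrt{ab}$,
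$$P(G^c)\le\frac{Ct}{\eps^2}+\frac C{\eps^2}\sum_{j\ge0}\sqrt{\frac t{\eps(1+\eps)^j}}\le\frac{C\sqrt t}{\eps^{7/2}} .$$

Suppose $G$ occurs. As $U$ and $u$ are increasing, $(1-\eps)/(1+\eps)\le\rho(\lambda)\le(1+\eps)^2$ for all $\lambda\ge\lambda_0$. Next, $U(\lambda_0)\le2\eps$, so each term $f_i=1-e^{-\lambda_0X_i}$ is at most $2\eps$. Since $-\log(1-f_i)\le f_i/(1-f_i)$, we get $(1-2\eps)\lambda_0N\le U(\lambda_0)$. For $\lambda<\lambda_0$, concavity now gives
$$(1-2\eps)(1-\eps)\le\frac{U(\lambda_0)/\lambda_0}{v_x}\le\rho(\lambda)\le\frac N{u(\lambda_0)/\lambda_0}\le\frac{1+\eps}{1-2\eps} .$$
Thus $d(U,u)\le4\eps$ on $G$.
\end{proof}

\subsection{Uniformity in time}

\begin{Prop}\label{maximal}
For $t\le1$ and $0<\eps\le1$, we have $P\big(\sup_{r\le t}d(U(r),u(r))>\eps\big)\le Ct\,\eps^{-16}$.
\end{Prop}

\begin{proof}
Fix $n$. Let $q(t,\eps)$ be the maximum of the probability in question over all initial configurations with at most $n$ lineages, a finite set which the chain never leaves. Put $K(t)=\sup_{0<\eps\le1}\eps^{16}q(t,\eps)/t$. Values $\eps\le t^{1/16}$ contribute at most $1$ to this supremum, so from now on assume $\eps>t^{1/16}$.

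We first let $t\to0$ with $n$ fixed. By \eqref{crude}, $d(U(r),u(r))\le d(U(r),U(0))+nt$ for $r\le t$, and $nt\le\eps/2$ for small $t$. Two or more transitions occur by time $t$ with probability at most $c_nt^2$, where $c_n$ depends on $n$. A transition that moves $U$ a distance greater than $\eps/2$ has $\sup_\lambda J/U>\eps/4$. So Lemma \ref{one}(iii) gives $q(t,\eps)\le c_nt^2+Ct\eps^{-2}$ for small $t$, and
\begin{equation}\label{base}
\limsup_{t\to0}K(t)\le C,
\end{equation}
with $C$ independent of $n$.

Now take any $t\le1$, and set
$$Z_1=\sup_{r\le t/2}d(U(r),u(r)),\qquad Z_2=\sup_{r\le t/2}d\big(U(t/2+r),V_rU(t/2)\big),\qquad Z_0=d(U(t/2),u(t/2))\le Z_1 .$$
By Lemma \ref{flow}(ii), $\sup_{r\le t}d(U(r),u(r))\le\max\{Z_1,Z_0+Z_2\}$. Let $\delta=\frac12t^{1/84}$. If this maximum exceeds $\eps$, then either one of $Z_1,Z_2$ exceeds $(1-\delta)\eps$, or both $Z_0$ and $Z_2$ exceed $\delta\eps$. By the Markov property at time $t/2$ and Proposition \ref{unif},
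$$q(t,\eps)\le2q\big(t/2,(1-\delta)\eps\big)+C\sqrt t\,(\delta\eps)^{-4}\,q(t/2,\delta\eps).$$
Multiply by $\eps^{16}/t$ and use $\eps^{-4}\le t^{-1/4}$. The right-hand side becomes at most $K(t/2)\big((1-\delta)^{-16}+C\delta^{-20}t^{1/4}\big)$, so
$$K(t)\le\max\big\{1,\ (1+Ct^{1/84})K(t/2)\big\}.$$
The product $\prod_{j\geq0}(1+C2^{-j/84})$ is finite. Iterating and using \eqref{base}, we get $K(t)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $x$ be finite and let the measures be arbitrary, with $m=1$. Replace each $\Lambda_\bullet$ by its image under $p\mapsto\max\{p,1/n\}$. The results above apply to the new measures. As $n\to\infty$, the transition rates of the finite chain converge, and hence so do its finite-dimensional distributions. The solutions of \eqref{pde} converge by Lemma \ref{flow}(iii). So Proposition \ref{moments} holds for the original measures. Proposition \ref{maximal} also holds, at first with the supremum restricted to any finite set of pairs $(r,\lambda)$. Since $\rho$ is right-continuous in $r$ and continuous in $\lambda$, it holds for the full supremum. Letting $\lambda\to0$ gives \eqref{bounds}. We note for later use that \eqref{drift} and \eqref{qv}, which are inequalities for the transition rates, also pass to the limit.

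For general $x$, the quantities $N$, $U$, $v_x$ and $u_x$ are the increasing limits of those for $x^n$. Suppose $v_x(t)<\infty$ for all $t>0$. Then the ratios converge for each $r>0$ and $\lambda>0$, and Fatou's Lemma gives all the stated bounds. These imply that $N(t)$ is a.s.\ finite and that $N(t)/v_x(t)\to1$ in $L^k$. The events in the second bound of \eqref{bounds} decrease as $t\downarrow0$ and their probabilities tend to zero, which gives almost sure convergence.

Conversely, suppose $v_x(t_0)=\infty$. Then $v_{x^n}(t)\to\infty$ for all $t\le t_0$. For $t\le\min\{t_0,1\}$, Chebyshev's Inequality for the truncations gives $P(N(t)\ge v_{x^n}(t)/2)\ge1-4C_2t$ for every $n$. Hence $P(N(t)=\infty)>0$ for small $t$.
\end{proof}

\section{Results on special cases}\label{sec:special}

\subsection{The solution of the RDE}

\begin{Lemma}\label{stable}
Let $\psi_\s(q)=q^\alpha/(\alpha-1)$ and $\psi_\g(q)=q^\beta/(\beta-1)$, so that $v_\s(t)=t^{-1/(\alpha-1)}$ and $v_\g(t)=t^{-1/(\beta-1)}$. Then \eqref{RDE} has a unique solution on $[1,\infty)$, and $v_\infty(t)=E[W]\,v_\s(t)v_\g(t)<\infty$.
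\end{Lemma}

\begin{proof}
For any random variable $W$ with values in $[1,\infty)$, put
$$h(t,\lambda)=E\big[e^{-\lambda v_\g(t)W}\big],\qquad u^W(t,\lambda)=v_\s(t)\big(1-h(t,\lambda)\big).$$
Let $G(z)=E[z^\xi]$. Substitution shows that $u^W$ solves \eqref{pde} on every interval $[r,\infty)$ with $r>0$ if and only if $\partial_t(th)=\cA(th)+G(h)$ there. As $h$ is bounded, this is equivalent to
$$h(t)=\frac1t\int_0^tT_{t-r}G(h(r))\,dr\quad\mbox{for all }t>0 .$$
The right-hand side is the Laplace transform of $F^\g_{t-tZ}\big(v_\g(tZ)(W_1+\dots+W_\xi)\big)$. Since $F^\g_t(y)=(t+y^{1-\beta})^{-1/(\beta-1)}$, the identity is equivalent to \eqref{RDE}.

The scaling \eqref{scale} with $a=v_\s(t)$ and $b=v_\g(t)$ leaves both mechanisms unchanged. Hence $u_\infty(t,\lambda)=v_\s(t)\,u_\infty(1,\lambda v_\g(t))$. By \eqref{apriori}, $1-e^{-\lambda}\le u_\infty(1,\lambda)\le1$. So the measure representing $u_\infty(1)\in\cB$ is the law of a variable $W\ge1$ with finite mean, and $u_\infty=u^W$. This proves existence and the formula for $v_\infty$.

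Now let $W$ be any solution. Then $u^W(2r)\le T_ru^W(r)\le v_\s(r)(1-e^{-\lambda v_\g(r)})$, so $u^W$ takes values in $\cB$. As $W\geq1$, any given $f\in\cB$ is below $u^W(r)$ for small $r$, and then
$$V_{t-r}f\le V_{t-r}u^W(r)=u^W(t)\le u_\infty(t-r).$$
Let $r\to0$ and take the supremum over $f$. This gives $u^W=u_\infty$, which determines the law of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{rv}}

\begin{proof}[Proof of Theorem \ref{rv}]
Apply \eqref{scale} with $a=v_\s(t)$ and $b=v_\g(t)$, so that $\tilde v_\infty(1)=v_\infty(t)/(v_\s(t)v_\g(t))$. Mark the objects of Lemma \ref{stable} with a star. By Theorem \ref{main} and Lemma \ref{infinite}, it suffices to show that $\tilde v_\infty(1)\to v^*_\infty(1)$ as $t\to0$.

Karamata's Theorem gives $t=\int_a^\infty dq/\psi_\s(q)\sim a/((\alpha-1)\psi_\s(a))$, and likewise for $\psi_\g$. Hence $\tilde\psi_\bullet\to\psi_\bullet^*$ locally uniformly, and $\tilde v_\bullet(r)=v_\bullet(tr)/v_\bullet(t)\to v_\bullet^*(r)$ for each $r>0$. For $f\in\cB$ and $\lambda>0$, Lemma \ref{flow}(iii) gives $\tilde v_\infty(1)\ge\tilde V_1f(\lambda)/\lambda\to V^*_1f(\lambda)/\lambda$. Therefore $\liminf\tilde v_\infty(1)\ge v_\infty^*(1)$.

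For the upper bound, fix $\delta\in(0,1/2)$. By \eqref{apriori}, there are $f\in\cB$ and $K<\infty$ such that $\tilde u_\infty(\delta)\le f$ and $\tilde v_\g(\delta)\le K$ for all small $t$. Then $\tilde u_\infty(1)\le\tilde T_\delta\tilde V_{1-2\delta}f$. If $\tilde\pi$ is the measure representing $\tilde V_{1-2\delta}f$, then for every $\lambda>0$,
$$\tilde v_\infty(1)\le\int\tilde F^\g_\delta(y)\,\tilde\pi(dy)\le\int\min\{y,K\}\,\tilde\pi(dy)\le\frac K{1-e^{-\lambda K}}\,\tilde V_{1-2\delta}f(\lambda).$$
Let $t\to0$ and then $\lambda\to0$ to get $\limsup\tilde v_\infty(1)\le v^*_\infty(1-2\delta)$. Finally let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{king}}

Now $\psi_\s(q)=cq^2/2$ and $\cA=\frac\lambda2\partial_\lambda^2$, so $v_\s(t)=2/ct$ and $v_\g(t)=2/t$. Constants may depend on $c$. Write $u=u_\infty$ and $v=v_\infty$. The scaling \eqref{scale} with $a=v_\s(t)$ and $b=v_\g(t)$ turns both mechanisms into $q^2$, so Lemma \ref{stable} gives $v(t)=4E[W]/ct^2=2\gamma/ct^2$. The scaling with $a=b=1/t$ leaves them unchanged, so $t\,u(tr,t\lambda)=u(r,\lambda)$.

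Size-biasing $Y$ gives the diffusion $\hat Y$ with generator $\frac\lambda2\partial^2_\lambda+\partial_\lambda$, which is a multiple of a squared Bessel process of dimension four. Start it from $\hat Y_t=0$, again with time running backwards. For $0<r<t$, define a measure on $(0,\infty)$ by
$$\ell_{r,t}(g)=\bE\Big[e^{-c\int_r^tu(r',\hat Y_{r'})dr'}\,g(\hat Y_r)/\hat Y_r\Big].$$
The variable $\hat Y_r$ has a Gamma distribution with shape $2$ and scale $(t-r)/2$. So $\ell_{r,t}$ has full support, and total mass at most $2/(t-r)$.

Suppose $dD=(\cA D-cuD)\,dr+dR$ on $[r_0,t]$, where $r_0>0$. Suppose also that $D(r_0)$, the density of $R$ and its finitely many jumps are bounded, continuous in $\lambda$, and uniformly $O(\lambda)$. Dividing \eqref{FK} by $\lambda$ and letting $\lambda\to0$ gives
\begin{equation}\label{lin}
\partial_\lambda D(t,0)=\ell_{r_0,t}(D(r_0))+\int_{r_0}^t\ell_{r,t}(dR(r)).
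\end{equation}
Taking $D=u$, for which $dR=\frac c2u^2dr$, we find
\begin{equation}\label{mass}
\ell_{r,t}(u(r))\le v(t),\qquad\frac c2\int_0^t\ell_{r,t}(u(r)^2)\,dr\le v(t).
\end{equation}
Thus $\mu_{r,t}(d\lambda)=u(r,\lambda)\,\ell_{r,t}(d\lambda)/v(t)$ has mass at most one. By scaling, $\mu_{rt,t}$ is the image of $\mu_{r,1}$ under $\lambda\mapsto t\lambda$. Define
\begin{equation}\label{sigma}
\sigma^2=\frac c2\int_0^1\!\iint\frac{\big(u(r,\lambda)+u(r,\lambda')-u(r,\lambda+\lambda')\big)^2}{u(r,\lambda)\,u(r,\lambda')}\,\mu_{r,1}(d\lambda)\,\mu_{r,1}(d\lambda')\,dr .
\end{equation}
Because $u(r)\in\cB$, the integrand lies in $(0,1]$, so $0<\sigma^2\le c/2$.

\begin{proof}[Proof of Theorem \ref{king}]
(a) The almost sure limit follows from Theorem \ref{main}. For the fluctuations, take $t<1/m$. The configuration at time $t^2$ is a.s.\ finite. By \eqref{drift}, we can apply \eqref{lin} to $D=U-u$, with $r_0=t^2$ and $dR=(bU-\frac c2D^2)\,dr+dM$. This gives
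$$\frac{N(t)}{v(t)}-1=\mu_{t^2,t}(\rho-1)+\int_{t^2}^t\mu_{r,t}\Big(b\rho-\frac c2u(\rho-1)^2\Big)dr+\cM_t,\qquad\cM_\tau=\int_{t^2}^\tau\mu_{r,t}\Big(\frac{dM}u\Big).$$
Theorem \ref{main} gives $E[(\rho(r,\lambda)-1)^2]\le Cr$. With \eqref{mass}, this shows that the first two terms on the right are $O(t)$ in $L^1$. By \eqref{qv}, $\cM$ is a square-integrable martingale, and $E[(\cM_t-\cM_{\vartheta t})^2]\le C(1-\vartheta)t$ for $t<\vartheta<1$.

Fix $\vartheta\in(0,1)$. Every transition changes $U$ by at most $1$. So up to time $\vartheta t$, the jumps of $\cM$ are bounded by the constant $2/((1-\vartheta)t\,v(t))$, which is $O(t)$. We now compute the predictable quadratic variation.

Write $f_i(\lambda)=1-e^{-\lambda X_i}$. At time $rt$, lineage mergers contribute at rate at most
$$\mu_{rt,t}\Big(\sum_if_i^2/u^2\Big)\le\mu_{rt,t}\big(\min\{\rho^2,\rho/u\}\big).$$
The mean of this is at most $C\int\min\{1,t/u(r,\lambda)\}\,\mu_{r,1}(d\lambda)$, which is bounded and tends to $0$. A merger of species $i$ and $j$ decreases $U$ by $f_if_j$, so species mergers contribute at rate
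$$\frac c2\iint\frac{\big(\sum_if_i(t\lambda)f_i(t\lambda')\big)^2-\sum_if_i(t\lambda)^2f_i(t\lambda')^2}{u(rt,t\lambda)\,u(rt,t\lambda')}\,\mu_{r,1}(d\lambda)\,\mu_{r,1}(d\lambda').$$
We have the identity $\sum_if_i(\lambda)f_i(\lambda')=U(\lambda)+U(\lambda')-U(\lambda+\lambda')$, and $t\,U(rt,t\lambda)\to u(r,\lambda)$ in $L^2$ by Theorem \ref{main}. The second sum in the numerator is at most $U(rt,t\lambda)$, and the denominator is of order $t^{-2}$. So for fixed $(r,\lambda,\lambda')$, the integrand converges in $L^1$ to the integrand of \eqref{sigma}. It lies between $0$ and $\rho(rt,t\lambda)\rho(rt,t\lambda')$, whose mean is bounded. By dominated convergence, $\langle\cM\rangle_{\vartheta t}/t\to\sigma_\vartheta^2$ in $L^1$, where $\sigma_\vartheta^2$ is \eqref{sigma} with the outer integral taken over $[0,\vartheta]$.

The martingale central limit theorem \cite[Theorem 7.1.4]{ek} gives a Gaussian limit when the jumps tend uniformly to zero and the predictable quadratic variation converges in probability to a deterministic continuous function. Hence $\cM_{\vartheta t}/\sqrt t$ is asymptotically centred normal with variance $\sigma_\vartheta^2$. Letting $\vartheta\to1$ proves (a).

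(b) Put $A=t\sum_i\min\{1,tx_i\}$, and note that $t^2v_x(t)\le v(1)=2\gamma/c$. By \eqref{bounds}, it suffices to prove two statements:
\begin{itemize}
\item if $A>K$, then $t^2v_x(t)\ge v(1)-\eps_K$, where $\eps_K\to0$ as $K\to\infty$;
\item if $A\le K$, then $t^2v_x(t)\le v(1)-\delta_K$, where $\delta_K>0$.
\end{itemize}
By truncation we may assume that $x$ is finite. The function $\tilde u(r,\lambda)=t\,u_x(tr,t\lambda)$ solves \eqref{pde}, and $\partial_\lambda\tilde u(1,0)=t^2v_x(t)$.

If $A>K$, concavity gives $\tilde u(0,\lambda)\ge K(1-e^{-\lambda})$. The solutions started from $K(1-e^{-\lambda})$ increase to $u$ as $K\to\infty$, and their slopes at $\lambda=0$ increase to $v$. This proves the first statement.

If $A\le K$, then for $r<1$,
$$\tilde u(r,\lambda)\le T_r\tilde u(0)(\lambda)\le\lambda t\sum_i\min\{tx_i,2/r\}\le2K\lambda/r .$$
Choose $r$ so small that $v(r)=2\gamma/cr^2>2K/r$. Then $g(\lambda)=(u(r,\lambda)-2K\lambda/r)^+$ is positive for small $\lambda$. Apply \eqref{lin} on $[r,1]$ to $D=u-\tilde u$, for which $D(r)\ge g$ and $R$ has density $\frac c2D^2\ge0$. This gives $v(1)-t^2v_x(t)\ge\ell_{r,1}(g)>0$, which proves the second statement.
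\end{proof}

\end{document}
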